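\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{choices}[thm]{Data}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bU}{{\bar{U}}}
\newcommand{\bX}{{\bar{X}}}
\newcommand{\Spl}{\mathsf{Spl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The Weil-\'etale fundamental group]{A short computation of the Weil-\'etale fundamental group of a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Morin's theorem that the fundamental group of the Weil-\'etale topos of a number ring is the projective system of the relative Weil groups modulo inertia. Descent reduces the theorem to a statement on normal subgroups of compact, virtually abelian groups. We derive this statement from Dietzmann's lemma. Neither the cohomology of id\`ele class groups nor dimension theory is needed.
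\end{abstract}

\maketitle

\section{Introduction}

Morin attached in \cite{Morin} a topos $\bX_W$ to the Arakelov compactification $\bX$ of a number ring $X=\Spec(\mathcal{O}_F)$, building on Lichtenbaum's Weil-\'etale sites \cite{Lichtenbaum}. It lies over the topos $\T$ of locally compact spaces, so that its fundamental group carries a topology. In this paper we simplify the computation of this group.

Let $\bU$ be a connected \'etale $\bX$-scheme with function field $K$ and geometric point $q:\Spec\bar F\to\bU$. For $L/K$ finite Galois, let $W(\bU,L)$ be the quotient of the relative Weil group $W_{L/K}$ by the closed normal subgroup generated by inertia at the closed points of $\bU$. These groups form a strict pro-group $\underline{W}(\bU,q)$. The main result of \cite{Morin} (Theorems 1.2 and 4.27; we use the numbering of the arXiv version) is the following.

\begin{thm}[Morin]\label{thm-intro}
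The morphism $\bU_W\to\T$ is connected and locally connected. It has a section $p_\bU$ determined by $q$, and the topological pro-groups $\pi_1(\bU_W,p_\bU)$ and $\underline{W}(\bU,q)$ are isomorphic.
\end{thm}

As for the \'etale fundamental group of a normal scheme, the strategy of \cite{Morin} is to restrict a locally constant sheaf to the generic point and to observe that inertia acts trivially. We keep this strategy. The difficulty is that the kernel of an action on an object of $\T$ is only a sheaf of groups. There is no formal reason for it to contain the \emph{closed} normal subgroup generated by inertia. The distinction matters in related settings: for the condensed fundamental group of $\Spec(\mathbb{Z})$ one divides by the abstract normal subgroup, and the quotient is not trivial \cite{Mair}.

In \cite{Morin} Section 4.3, this difficulty is met place by place, using fundamental classes of unramified extensions, norm maps, Tate cohomology of quotients of id\`ele class groups, and a representability criterion in $\T$. Our main observation is that the required statement has no arithmetic content. It comes from the fact that the maximal compact subgroup of $W_{L/K}$ has an open abelian subgroup, and we prove it in two paragraphs (Proposition \ref{prop-normal}). The auxiliary subgroup $B$ in that proof is the analogue of the group $\Theta$ in \cite{Morin} Lemma 4.17. The new point is that its index is finite by Dietzmann's elementary lemma.

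The rest of the proof is shortened in three ways. First, a single descent argument identifies the objects split by a cover with their restrictions to the generic point (Proposition \ref{prop-descent}). It replaces the separate treatments of component-wise constant objects, of the adjunction map for locally constant objects, and of the extension of trivializations. The description of split objects by descent data is well known (see \cite{Bunge} and \cite{Dubuc} Section 2). Second, we use only the site of $\bX$, with no site for $\bU$ and no auxiliary generating site. Third, we construct the local sections we need from the exponential map. This removes Mostert's cross-section theorem \cite{Mostert} and the dimension theory of locally compact groups.

No result of \cite{Morin} is assumed. Its definitions are recalled in full, and we borrow three of its ideas: the objects of Lemma \ref{lem-cover} are a variant of its generating family, Proposition \ref{prop-constant} is its formula for constant sheaves, and the objects $\cP_L$ are its Galois torsors.

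\tableofcontents

\section{Preliminaries}

\subsection{Classifying topoi}\label{subsect-BG}

All spaces are locally compact Hausdorff and belong to a fixed universe. We write $\T$ for the topos of sheaves on the category of spaces with the open cover topology, and $y$ for the Yoneda embedding. A continuous map becomes an epimorphism in $\T$ exactly when it has local sections.

For a locally compact group $G$, let $B_G$ be the topos of $yG$-objects of $\T$. The trivial action defines a morphism $b:B_G\to\T$, and forgetting the action defines a section of $b$, the \emph{canonical point}. We say that a closed subgroup $H$ \emph{acts trivially} on an object of $B_G$ if the sheaf $yH$ does.

If $G\to G/H$ has local sections, then $y(G/H)=yG/yH$. If $H$ is also normal, then $B_{G/H}$ is therefore the full subcategory of $B_G$ on which $H$ acts trivially. If $H$ is open, taking the fiber over the base point is an equivalence $B_G/y(G/H)\simeq B_H$ (see \cite{SGA4} IV 5.8). A pro-group is \emph{strict} if its transition maps have local sections.

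\subsection{Fundamental groups}\label{subsect-pi1}

A morphism of topoi $t:\E\to\T$ is \emph{locally connected} if $t^*$ has a left adjoint $t_!$ such that
\begin{equation}\label{frobenius}
t_!(t^*S\times_{t^*S'}\F)\longrightarrow S\times_{S'}t_!\F
\end{equation}
is invertible for all $S\to S'$ and $\F\to t^*S'$. It is then \emph{connected}, i.e. $t^*$ is fully faithful, if and only if $t_!1=1$ (see \cite{elephant} C3.3). For example $b:B_G\to\T$ has both properties, with $b_!\Y=\Y/yG$, because colimits in $\T$ commute with base change.

Assume that $t$ is connected and locally connected. For $\F$ in $\E$, the functor
$$c_\F:\T/t_!\F\longrightarrow\E/\F,\qquad S\longmapsto t^*S\times_{t^*t_!\F}\F$$
is right adjoint to $t_!$. It is fully faithful, since the counit is an instance of (\ref{frobenius}).

We call $\F$ a \emph{cover} if $\F\to1$ is an epimorphism. An object $\cL$ is \emph{split} by the cover $\F$ if $\cL\times\F$ lies in the essential image of $c_\F$. These objects form a full subcategory $\Spl(\F)$ of $\E$. It is a topos over $\T$, and its inclusion in $\E$ is an inverse image functor. A map of covers $\F'\to\F$ gives $\Spl(\F)\subseteq\Spl(\F')$, so these subcategories form a directed system. One sets
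$$SLC_\T(\E):=\varprojlim\,\Spl(\F).$$
Given a section $p$ of $t$, the \emph{fundamental group} $\pi_1(\E,p)$ is characterized by the fact that its classifying topos is $SLC_\T(\E)$, pointed by $p$ (see \cite{Moerdijk}, \cite{Bunge-Moerdijk}, and \cite{Morin} Section 4.5). To identify it with a strict pro-group $(G_i)$, it is thus enough to identify a cofinal system of the $\Spl(\F)$ with the system $(B_{G_i})$, as pointed topoi over $\T$.

\subsection{Weil groups}\label{subsect-Weil}

\begin{choices}
We fix an algebraic closure $\bar F$ of the number field $F$ and a Weil group $W=W_F$. For each place $v$ of $F$ we fix an embedding $\bar F\to\bar F_v$, a local Weil group $W_{F_v}$ and a compatible Weil map $\theta_v:W_{F_v}\to W$.
\end{choices}

Let $W^1_{F_v}$ be the maximal compact subgroup of $W_{F_v}$. We put
$$W_{k(v)}:=W_{F_v}/W^1_{F_v}\qquad\text{and}\qquad I_v:=\theta_v(W^1_{F_v}).$$
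We need only the following basic facts (see \cite{Tate} Section 1). A finite extension $K$ of $F$ in $\bar F$ corresponds to an open subgroup $W_K$ of $W$. Let $W_K^c$ be the closure of its commutator subgroup. For $L/K$ finite Galois, $W_{L/K}:=W_K/W_L^c$ is an extension of $\mathrm{Gal}(L/K)$ by the id\`ele class group $C_L$, and $W=\varprojlim W_{L/F}$. One has $C_L=C^1_L\times\R_{>0}$ with $C_L^1$ compact and $\R_{>0}$ fixed by the Galois group, and accordingly
\begin{equation}\label{product}
W_{L/K}=W^1_{L/K}\times\R_{>0},
\end{equation}
where $W^1_{L/K}$ is compact and contains $C^1_L$ as an open abelian normal subgroup. Finally, the Weil map at a given place is unique up to conjugation.

\subsection{Local sections}

\begin{defn}
A \emph{chart} of a locally compact group $G$ is an open continuous homomorphism $e:V\times P\to G$, where $V$ is a finite dimensional real vector space and $P$ is a profinite abelian group.
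\end{defn}

A finite product of groups with charts has a chart. The group $W_{L/K}$ has the chart
$$(L\otimes_{\mathbb{Q}}\R)\times\widehat{\mathcal{O}}_L^\times\longrightarrow C_L\subseteq W_{L/K},\qquad(x,a)\longmapsto(\exp x,a).$$
We use three textbook results.
\begin{itemize}
\item The identity component of a closed subgroup of $V$ is a linear subspace, and is open in that subgroup.
\item The projection of a profinite group onto its quotient by a closed subgroup has a continuous section (\cite{Serre} I 1.2, Proposition 1).
\item A locally trivial principal bundle has the homotopy lifting property for $\sigma$-compact locally compact spaces (\cite{Steenrod} 11.7).
\end{itemize}

\begin{lem}\label{lem-chart}
Let $e:V\times P\to G$ be a chart and let $H\subseteq G$ be a closed subgroup. Then $H$ has a chart, and $V\times P\to G/H$ has a continuous section near the base point. In particular $G\to G/H$ has local sections.
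\end{lem}

\begin{proof}
Put $D=e^{-1}(H)$ and $Q=D\cap P$. The projection $V\times(P/Q)\to V$ is closed, and is injective on $D/Q$. So it identifies $D/Q$ with a closed subgroup of $V$. The identity component of $D/Q$ is therefore open. As it projects trivially to $P/Q$, it equals $V'\times\{1\}$ for a linear subspace $V'$. Hence $D':=V'\times Q$ is open in $D$. The map $D\to H$ is open, so $D'\to H$ is a chart.

The map $V\times P\to(V\times P)/D'=V/V'\times P/Q$ has a continuous section. The map $(V\times P)/D'\to(V\times P)/D$ has discrete kernel, hence is a local homeomorphism. The map $(V\times P)/D\to G/H$ is an open embedding since $e$ is open. This gives the section. Composing it with $e$ and translating, we get the last assertion.
\end{proof}

\begin{lem}\label{lem-sections}
Let $H\subseteq H'$ be closed subgroups of $W$ which contain $W_L^c$ for some finite extension $L/F$. Then $H'\to H'/H$ has local sections.
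\end{lem}

\begin{proof}
Local sections of $W\to W/H$ restrict to local sections of $H'\to H'/H$, so let $H'=W$. Choose finite Galois extensions $L_0\subseteq L_1\subseteq\cdots$ of $F$, containing $L$, with union $\bar F$. By Lemma \ref{lem-chart}, each $W_{L_{n+1}/F}\to W_{L_n/F}$ is a locally trivial principal bundle. Any continuous map $f$ from a space $V\times P$ lifts along such a bundle. Indeed, it lifts on $\{0\}\times P$ after partitioning $P$ into small open sets, and one then lifts the homotopy $f(sx,a)$, $0\leq s\leq1$. By induction, a chart of $W_{L_0/F}$ lifts to a continuous map $V\times P\to W$. Compose this map with the section of $V\times P\to W/H$ given by Lemma \ref{lem-chart}, and translate.
\end{proof}

\section{The Weil-\'etale topos}

\subsection{The topos $\bX_W$ and its constant objects}

\begin{defn}[\cite{Morin} Section 3.1]
An object $Z=(Z_0,Z_v,f_v)$ of $T_\bX$ consists of a $W$-space $Z_0$ and, for each place $v$, a $W_{k(v)}$-space $Z_v$ with a continuous $W_{F_v}$-equivariant injection $f_v:Z_v\to Z_0$. Almost all $f_v$ must be homeomorphisms, and $W$ must act on $Z_0$ through some $W_{L/F}$. A morphism $Z\to Z'$ is a continuous equivariant map $Z_0\to Z'_0$ which restricts to continuous maps $Z_v\to Z'_v$. A family $\{Z^i\to Z\}$ is covering if $\coprod_iZ^i_v\to Z_v$ has local sections for every $v$. The \emph{Weil-\'etale topos} $\bX_W$ is the category of sheaves on this site.
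\end{defn}

We use the same letter for an object of $T_\bX$ and for its sheaf. Finite limits in $T_\bX$ are computed componentwise. For a covering family, $\coprod_i Z^i_0\to Z_0$ has local sections too, as one sees at a place where $Z_v\simeq Z_0$. The functors $T\mapsto(T,T,\mathrm{Id})$ and $Z\mapsto yZ_0$ are thus left exact and preserve coverings. They define morphisms
$$t:\bX_W\longrightarrow\T\qquad\text{and}\qquad j:B_W\longrightarrow\bX_W$$
with $t\circ j\simeq b$. The canonical point of $B_W$ followed by $j$ is a section $p_\bX$ of $t$.

\begin{lem}\label{lem-cover}
Every object $Z$ of $T_\bX$ is covered by objects $Y$ for which the sheaf $yY_0/yW$ is representable.
\end{lem}

\begin{proof}
Fix a place $v$, and let $H\subseteq W$ be the pointwise stabilizer of $f_v(Z_v)$. This closed subgroup contains $I_v$ and the kernel $N$ of the action on $Z_0$. The normal subgroup $N$ contains some $W_L^c$, and contains $I_w$ whenever $f_w$ is a homeomorphism. Hence we get an object $Y$ of $T_\bX$ by setting
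$$Y_0=(W/H)\times Z_v,\qquad Y_v=(W_{F_v}/\theta_v^{-1}H)\times Z_v,$$
and, for $w\neq v$, $Y_w=Y_0$ if $f_w$ is a homeomorphism and $Y_w=\emptyset$ otherwise. Here the groups act on the first factors.

The map $(gH,z)\mapsto gf_v(z)$ is a morphism $Y\to Z$. Its component $(g,z)\mapsto gz$ at $v$ has the section $z\mapsto(1,z)$. As $v$ varies, these morphisms therefore cover $Z$. Finally $y(W/H)=yW/yH$ by Lemma \ref{lem-sections}, so $yY_0/yW=yZ_v$.
\end{proof}

\begin{prop}\label{prop-constant}
For $S$ in $\T$, the unit $t^*S\to j_*j^*t^*S=j_*b^*S$ is invertible. Equivalently, $j^*$ induces a bijection
$$\Hom(\F,t^*S)\simeq\Hom(j^*\F,b^*S)$$
for every $\F$ in $\bX_W$.
\end{prop}

\begin{proof}
The sheaf $t^*S$ is associated with the presheaf $Z\mapsto\varinjlim S(T)$, where the limit runs over the morphisms $Z\to(T,T,\mathrm{Id})$. These are the invariant maps $Z_0\to T$, that is, the maps $yZ_0/yW\to yT$. The unit is induced by the composition map
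$$\varinjlim_{yZ_0/yW\to yT}\Hom(yT,S)\longrightarrow\Hom(yZ_0/yW,S)=(j_*b^*S)(Z).$$
This map is bijective when $yZ_0/yW$ is representable. By Lemma \ref{lem-cover} it is locally bijective, so it induces an isomorphism of sheaves.
\end{proof}

\subsection{The Weil-\'etale topos of an \'etale $\bX$-scheme}

A connected \'etale $\bX$-scheme $\bU$ is given by a finite extension $K/F$ and a cofinite set of places of $K$, its closed points, which are unramified over $F$. For an archimedean place $u$ above $v$ this means $K_u=F_v$.

Let $U_0=\Hom_F(K,\bar F)$. This is the set of geometric points of $\bU$ over the point $\Spec\bar F\to\bX$. Let $U_v\subseteq U_0$ consist of those embeddings for which the place defined by $K\to\bar F\to\bar F_v$ belongs to $\bU$. With the inclusion maps, we obtain an object $U=(U_0,U_v)$ of $T_\bX$, written $\gamma^*\bU$ in \cite{Morin}. By definition
$$\bU_W:=\bX_W/U.$$
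We denote its structure map by $t_\bU:\bU_W\to\T$.

Fix $q\in U_0$ and view $K$ inside $\bar F$ through $q$. Then $U_0=W/W_K$, so $j$ induces
$$j_\bU:B_{W_K}\simeq B_W/yU_0\longrightarrow\bU_W.$$
Its inverse image sends $\F\to U$ to the fiber of $j^*\F\to yU_0$ over $q$. Let $p_\bU$ be the canonical point of $B_{W_K}$ followed by $j_\bU$.

\begin{prop}\label{prop-connected}
\emph{(i)} The morphism $t_\bU$ is connected and locally connected, with $t_{\bU!}=b_!\,j_\bU^*$. The functor $j_\bU^*$ carries the unit $\F\to t_\bU^*t_{\bU!}\F$ to the unit $j_\bU^*\F\to b^*b_!j_\bU^*\F$.

\emph{(ii)} The rule $q\mapsto p_\bU$ is a bijection from $U_0$ to the set of isomorphism classes of $\T$-points of $\bU_W$ over $p_\bX$.
\end{prop}

\begin{proof}
(i) For $\F$ in $\bU_W$, Proposition \ref{prop-constant} shows that $j_\bU^*$ induces a bijection
$$\Hom_{\bU_W}(\F,t_\bU^*S)=\Hom_{\bX_W}(\F,t^*S)\simeq\Hom_{B_W}(j^*\F,b^*S)=\Hom_{B_{W_K}}(j_\bU^*\F,b^*S).$$
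This gives the left adjoint and its unit. Since $j_\bU^*$ is left exact, the invertibility of (\ref{frobenius}) and the equality $t_{\bU!}1=1$ follow from the same properties of $b_!$.

(ii) The lifts of $p_\bX$ to the slice topos $\bX_W/U$ correspond to the global sections of $p_\bX^*U=yU_0$, the inverse image of a lift being the fiber over the section (see \cite{SGA4} IV 5.12). These sections are the elements of $U_0$.
\end{proof}

\section{The Weil-\'etale fundamental group}

From now on $(\bU,q)$ is fixed, and we write $t$ and $j$ for $t_\bU$ and $j_\bU$.

\subsection{The pro-group $\underline{W}(\bU,q)$}

An \emph{inertia group of $\bU$ above $v$} is a group $g^{-1}I_vg$, where $g\in W$ and $gq\in U_v$. It is a compact subgroup of $W_K$, because $I_v$ fixes $gq$. For a given $v$, these groups fall into at most $|U_v|$ conjugacy classes under $W_K$.

They are exactly the $W_K$-conjugates of the images of the Weil maps $W^1_{K_u}\to W_K$, for $u\in\bU$ above $v$. Indeed, $gq$ defines such a place $u$, and every $u$ arises in this way. One has $W^1_{K_u}=W^1_{F_v}$ since $u$ is unramified, and $x\mapsto g^{-1}\theta_v(x)g$ restricts to a Weil map at $u$.

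\begin{defn}
For $L/K$ finite Galois in $\bar F$, let $N_L$ be the closed normal subgroup of $W_K$ generated by $W_L^c$ and the inertia groups of $\bU$. We set
$$W(\bU,L):=W_K/N_L\qquad\text{and}\qquad\underline{W}(\bU,q):=\{W(\bU,L)\}_L.$$
\end{defn}

By Lemma \ref{lem-sections} the maps $W_K\to W(\bU,L)$ have local sections. Hence so do the transition maps, and $\underline{W}(\bU,q)$ is strict.

Let $\cP_L$ be the object of $T_\bX$ whose generic component is $W/N_L$ and whose component at $v$ is the preimage of $U_v$ under $W/N_L\to U_0$. This is an object of the site: $I_v$ fixes $gN_L$ for $gq\in U_v$, because $g^{-1}I_vg\subseteq N_L$, and $W$ acts through $W_{L'/F}$, where $L'$ is the Galois closure of $L/F$. The map $\cP_L\to U$ is covering, since its components are surjections onto discrete sets. So $\cP_L$ is a cover in $\bU_W$, and
\begin{equation}\label{fiber}
j^*\cP_L=yW(\bU,L).
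\end{equation}
For $L\subseteq L'$ there is a projection $\cP_{L'}\to\cP_L$.

\subsection{Normal subgroups}

The next lemma is classical (see \cite{Robinson} Section 14.5). We include the usual proof.

\begin{lem}[Dietzmann]\label{lem-Dietzmann}
In any group, a finite set $\Sigma$ of elements of finite order which is stable under conjugation generates a finite subgroup.
\end{lem}

\begin{proof}
Write an element of the subgroup as a shortest product of elements of $\Sigma$. The rule $xs=s(s^{-1}xs)$ moves a letter $s$ to the left without changing the length. If a letter $s$ of order $n$ occurred $n$ times, we could move these occurrences to the front and delete them. So the length is bounded.
\end{proof}

\begin{prop}\label{prop-normal}
Let $G$ be a compact group with a chart and an open abelian normal subgroup $A$. Let $M$ be the abstract normal subgroup generated by finitely many closed subgroups $H_i$. Then $M$ is compact. If every $H_i$ acts trivially on an object $\Y$ of $B_G$, then so does $M$.
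\end{prop}

\begin{proof}
Call a continuous map $T\to G$ \emph{null} if it is a section of the kernel of $yG\to\underline{\mathrm{Aut}}(\Y)$. This condition is local on $T$ and stable under precomposition, and the null maps form a normal subgroup of the group of all continuous maps $T\to G$. The inclusions of the $H_i$ are null, hence so are the constant maps with values in $M$. Let $\Sigma$ be the union of the conjugates of the $H_i$. Consider the homomorphisms
$$g(H_i\cap A)g^{-1}\hookrightarrow A\quad(g\in G),\qquad\qquad A\to A,\ \ a\mapsto(asa^{-1})s^{-1}\quad(s\in\Sigma).$$
They are null and take values in $M$. They depend only on $g$ and $s$ modulo $A$, so there are finitely many of them. Multiplying them, we obtain a null homomorphism $D\to A$, where $D$ is the product of their sources. Its image $B\subseteq M$ is compact. It is normal in $G$, since conjugation permutes the images of the factors. By Lemma \ref{lem-chart}, the compact group $D$ has a chart and $D\to B$ has local sections. Hence the inclusion of $B$ is null.

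The image of $H_i$ in $G/B$ is finite, because $H_i\cap A\subseteq B$. It commutes with the image of $A$, so it has finitely many conjugates. Lemma \ref{lem-Dietzmann} thus applies to the image of $\Sigma$, and $M/B$ is finite. Therefore $M$ is compact and the cosets $mB$ are open in $M$. On $mB$ the inclusion is the product of the null maps $x\mapsto m$ and $x\mapsto m^{-1}x$. So the inclusion of $M$ is null.
\end{proof}

\subsection{Objects split by a cover}

\begin{prop}\label{prop-descent}
For every cover $\F$ in $\bU_W$, the functor $j^*$ induces an equivalence from $\Spl(\F)\subseteq\bU_W$ to $\Spl(j^*\F)\subseteq B_{W_K}$.
\end{prop}

\begin{proof}
Epimorphisms in a topos are effective descent morphisms. So $\bU_W$ is equivalent to the category of objects over $\F$ equipped with an isomorphism between their two pull-backs to $\F^2$ which satisfies the cocycle condition over $\F^3$. The functors $c_\G$ are fully faithful and compatible with pull-back in $\G$. Hence $\Spl(\F)$ is equivalent to the category of objects of $\T/t_!\F$ equipped with an isomorphism between their two pull-backs to $t_!(\F^2)$ which satisfies the cocycle condition over $t_!(\F^3)$.

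The same description holds for $\Spl(j^*\F)$, with $b_!((j^*\F)^n)$ in place of $t_!(\F^n)$. By Proposition \ref{prop-connected}(i) and the left exactness of $j^*$, these objects coincide, compatibly with the projections, and $j^*c_\G\simeq c_{j^*\G}$ naturally in $\G$. Under the two descriptions, $j^*$ is therefore the identity functor.
\end{proof}

\begin{lem}\label{lem-split}
Let $\Y$ be an object of $B_{W_K}$.

\emph{(a)} If $\Y$ is split by a cover $\Phi$, and $H$ is a closed subgroup such that $yH$ fixes a point $x:1\to\Phi$ of the underlying sheaf, then $H$ acts trivially on $\Y$.

\emph{(b)} The object $\Y$ is split by $yW(\bU,L)$ if and only if $N_L$ acts trivially on it.
\end{lem}

\begin{proof}
(a) Pull back an isomorphism $\Y\times\Phi\simeq c_\Phi(S)$ along $x$. The result is a $yH$-equivariant isomorphism from $\Y$ to a fiber of $S\to b_!\Phi$, on which the action is trivial.

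(b) The condition is necessary by (a). If it holds, then $\Y$ is a $yW(\bU,L)$-object, and $(z,g)\mapsto(g^{-1}z,g)$ trivializes $\Y\times yW(\bU,L)$.
\end{proof}

\subsection{Computation of the fundamental group}

Together with Proposition \ref{prop-connected}, the next result proves Theorem \ref{thm-intro}.

\begin{thm}\label{thm-main}
The functor $j^*$ induces equivalences $\Spl(\cP_L)\simeq B_{W(\bU,L)}$ of pointed topoi over $\T$, compatible as $L$ varies. For every cover $\F$ in $\bU_W$ there is an $L$ with $\Spl(\F)\subseteq\Spl(\cP_L)$. Consequently
$$SLC_\T(\bU_W)\simeq\varprojlim\,B_{W(\bU,L)}\qquad\text{and}\qquad\pi_1(\bU_W,p_\bU)\simeq\underline{W}(\bU,q).$$
\end{thm}

\begin{proof}
\textbf{Step 1: The equivalences.}

By Proposition \ref{prop-descent}, formula (\ref{fiber}) and Lemma \ref{lem-split}(b), $j^*$ identifies $\Spl(\cP_L)$ with the full subcategory of $B_{W_K}$ on which $N_L$ acts trivially. This subcategory is $B_{W(\bU,L)}$. All these equivalences are restrictions of the single functor $j^*$. So they are compatible with each other, with the structure maps to $\T$, and with the base points.

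\medskip
\textbf{Step 2: A cover $\F$ determines a field $L$ and finitely many subgroups.}

Consider the morphisms $Z\to U$ of $T_\bX$ which lift to $\F$. They form a covering sieve, since $\F\to U$ is an epimorphism. For such a $Z$, let $Z_q$ be the fiber of $Z_0\to U_0$ over $q$. A lift $Z\to\F$ gives a $W_K$-equivariant map $yZ_q\to j^*\F$.

Every inertia group $g^{-1}I_vg$ fixes a point of some $Z_q$. Indeed, $gq\in U_v$ is the image of some $z\in Z_v$, and $g^{-1}f_v(z)$ is such a point. On the other hand, for a given $Z$ and almost all $v$, the group $I_v$ acts trivially on $Z_0$, and so do all its conjugates. A single point of a single $Z_q$ is thus fixed by all the inertia groups above almost all $v$. The remaining inertia groups form finitely many conjugacy classes.

We can therefore choose finitely many points $z_i\in Z^i_q$, with stabilizers $\Gamma_i\subseteq W_K$, such that \emph{every inertia group has a $W_K$-conjugate inside some $\Gamma_i$}. We then choose $L/K$ finite Galois such that $W_L^c$ acts trivially on all the $Z^i_0$. In particular $W_L^c\subseteq\Gamma_i$ for all $i$.

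\medskip
\textbf{Step 3: The inclusion $\Spl(\F)\subseteq\Spl(\cP_L)$.}

Let $\cL$ be split by $\F$, and put $\Y=j^*\cL$. By Lemma \ref{lem-split}(a), each $\Gamma_i$ acts trivially on $\Y$. By Lemma \ref{lem-sections}, $\Y$ is then an object of $B_{W_{L/K}}$ on which each $\Gamma_i/W_L^c$ acts trivially. We apply Proposition \ref{prop-normal} to
$$G=W^1_{L/K},\qquad A=C^1_L,\qquad H_i=G\cap(\Gamma_i/W_L^c),$$
noting that $G$ has a chart by Lemma \ref{lem-chart}. We obtain a compact group $M$ which acts trivially on $\Y$. By (\ref{product}), $M$ is normal in $W_{L/K}$, and $G$ contains the images of the inertia groups, since these are compact. By Step 2, $M$ contains these images too. As $M$ is closed, $N_L$ maps into $M$. Hence $N_L$ acts trivially on $\Y$.

Step 1 now gives an object $\cL'$ of $\Spl(\cP_L)$ with $j^*\cL'\simeq j^*\cL$. Both $\cL$ and $\cL'$ belong to $\Spl(\F\times\cP_L)$, on which $j^*$ is fully faithful by Proposition \ref{prop-descent}. So $\cL\simeq\cL'$ is split by $\cP_L$.

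The $\Spl(\cP_L)$ are therefore cofinal, and the last assertion follows from Section \ref{subsect-pi1}.
\end{proof}

\section{A consequence of the main result}

In \cite{Morin} the fundamental group is obtained as the group of a universal pro-torsor. That formulation follows at once. Recall that $\cL$ is \emph{locally constant}, trivialized by the cover $\F$, if $\cL\times\F\simeq t^*S\times\F$ over $\F$ for some $S$ in $\T$.

\begin{cor}
The object $\cP_L$ is a torsor under $W(\bU,L)$, and $t_!\cP_L=1$. An object of $\bU_W$ is locally constant if and only if it is split by a cover, and it is then trivialized by some $\cP_L$.
\end{cor}

\begin{proof}
Right multiplication by $W_K/N_L$ on $W/N_L$ gives a morphism $\cP_L\times t^*yW(\bU,L)\to\cP_L\times\cP_L$ in $\bU_W$. It is a homeomorphism on each component, so $\cP_L$ is a torsor. By (\ref{fiber}) we have $t_!\cP_L=yW(\bU,L)/yW_K=1$.

An object trivialized by $\F$ is split by $\F$, since $t^*S\times\F=c_\F(S\times t_!\F)$. By Theorem \ref{thm-main}, an object split by a cover is split by some $\cP_L$. As $t_!\cP_L=1$, it is trivialized by $\cP_L$.
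\end{proof}

\end{document}
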